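\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bM}{\mathbb M}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ii}{\mathrm{i}}
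\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}

\title{Strong $1$-boundedness of graph products via residually finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Charlesworth, de Santiago, Hayes, Jekel, Kunnawalkam Elayavalli and Nelson on strong $1$-boundedness of graph products. Its main case concerns finite dimensional vertex algebras with rational weights and vanishing first $L^2$-Betti number. We embed such a graph product, by an explicit formula, into matrices over the von Neumann algebra of a residually finite group. The required Fuglede--Kadison determinant bound then follows from L\"uck's elementary argument for integer matrices, with no random permutations, algebraic soficity or Galois theory.
\end{abstract}

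\maketitle

\section{Introduction}

A tracial von Neumann algebra $M$ is strongly $1$-bounded, in the sense of Jung \cite{Jung07}, when it has few matrix approximations up to unitary conjugacy. We use Hayes' formulation of this property, $h(M)<\infty$, where $h$ is the $1$-bounded entropy \cite{Hayes18}. Tensor products of diffuse algebras have the property, and free products of diffuse Connes embeddable algebras do not. Graph products \cite{Green,Mlot,CF} interpolate between these two constructions. Charlesworth, de Santiago, Hayes, Jekel, Kunnawalkam Elayavalli and Nelson proved the following result about them \cite[Theorem A]{Source}, and our purpose is to give it a simpler proof.

\begin{introthm}[{Section \ref{subsec: proof}}]\label{thm: main}
Let $(M,\tau)$ be the graph product of tracial von Neumann algebras $(M_v,\tau_v)$ over a finite simple graph $\cG=(\cV,\cE)$ with at least two vertices.
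\begin{enumerate}[(1)]
\item Assume that the $M_v$ are finite dimensional and that their central projections have rational trace. If the $*$-algebra $A$ generated by the $M_v$ satisfies $\beta^1_{(2)}(A,\tau)=0$, then $M$ is strongly $1$-bounded.
\item Assume that the $M_v$ are diffuse and $\cG$ is connected. Then $h(M)\leq 0$, so $M$ is strongly $1$-bounded.
\item Assume that the $M_v$ are diffuse and Connes embeddable and $\cG$ is disconnected. Then $M$ is not strongly $1$-bounded.
\end{enumerate}
\end{introthm}

The substantial part is (1). A general criterion of Jung \cite{Jung16} and Shlyakhtenko \cite{Shl}, which we use exactly as \cite{Source} does, reduces it to the positivity of a Fuglede--Kadison pseudo-determinant. Most of \cite{Source} is devoted to this positivity. Its authors introduce Galois bounded microstates and algebraic soficity, bound determinants by means of Galois conjugates, and show that algebraic soficity passes to tensor products, rational direct sums and graph products. The last step depends on a random permutation model, whose analysis by traffic moments is the subject of a separate paper \cite{Perm}. We know of no other proof.

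We replace all of these steps by one embedding. In the next two statements the $M_v$ are finite dimensional with central projections of rational trace, and a system of matrix units is fixed in each of them.

\begin{introthm}[{Section \ref{subsec: embedding}}]\label{thm: embedding}
There are a countable residually finite group $\Gamma$, a root of unity $\zeta$, and a trace-preserving embedding $M\to\bM_N(L(\Gamma))$, for some $N\in\bN$, which sends the matrix units of every $M_v$ to matrices over the group ring $\bQ(\zeta)[\Gamma]$.
\end{introthm}

Here is the construction. All the $M_v$ fit inside one matrix algebra $\bM_n(\bC)$, which has the clock and shift basis $(W_g)$ indexed by $G=(\bZ/n\bZ)^2$. Take a group containing copies $\rho_v(G)$ in graph product position, and at the vertex $v$ set
\[
W_g\longmapsto W_g^{(v)}\otimes u_{\rho_v(g)}\in \bM_n(\bC)^{\otimes\cV}\otimes L(\Gamma).
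\]
The first tensor factor makes this map multiplicative. The second makes centered reduced products have trace exactly zero. The determinant problem thereby becomes a problem about group rings, where it is classical.

\begin{introthm}[{Section \ref{subsec: det}}]\label{thm: det}
Let $A_0$ be the $\bQ(\ii)$-algebra generated by the matrix units of all the $M_v$. Every matrix over $A_0\otimes A_0^{\op}$ has positive Fuglede--Kadison pseudo-determinant with respect to $\tau\otimes\tau$.
\end{introthm}

The ingredients are known, and our contribution is to combine them in this way. The displayed map is the coaction attached to a grading, the device behind Fell's absorption principle. The clock and shift basis also appears in \cite[Section 3.2]{Source}, where it provides microstates with constant diagonal. Graph independence of the vertex groups in a graph product of groups is recorded in \cite[Section 4]{SW}. Residual finiteness of graph products of finite groups is due to Green \cite{Green}; see also \cite{HW}. The determinant bound for residually finite groups goes back to L\"uck \cite{Luck94}, and to \cite{DLMSY} for algebraic coefficients. We include short proofs of these last two facts, so Theorems \ref{thm: embedding} and \ref{thm: det} rest on no outside approximation theorem.

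Parts (2) and (3) already have brief proofs in \cite{Source}, and we give variants of them. For (3), the same embedding supplies Caspers' theorem \cite{Caspers} on Connes embeddability of graph products, which \cite{Source} quotes. We do not reprove the further results of \cite{Source} that lie outside Theorem \ref{thm: main}, such as those on algebraic soficity itself.

\tableofcontents

\section{Preliminaries}

A tracial von Neumann algebra carries a faithful normal tracial state, and all embeddings are unital. We write $\tr$ for the normalized trace on $\bM_n(\bC)$. The canonical unitaries of a group von Neumann algebra $L(\Gamma)$ are denoted $u_\gamma$; they have trace zero unless $\gamma$ is the identity $e$.

\subsection{Graph products}

Throughout, $\cV$ is a finite set and $\cE\subset\cV\times\cV$ is symmetric and contains no pair $(v,v)$.

\begin{defn}
A word $(v_1,\dots,v_\ell)$ in $\cV$, with $\ell\geq1$, is \emph{reduced} if for all $i<k$ with $v_i=v_k$ there is a $j$ with $i<j<k$ and $(v_i,v_j)\notin\cE$. Subalgebras $(M_v)_{v\in\cV}$ of a tracial von Neumann algebra are \emph{$\cG$-independent} if $M_v$ commutes with $M_w$ for $(v,w)\in\cE$, and
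\[
\tau(a_1\cdots a_\ell)=0
\]
for every reduced word $(v_1,\dots,v_\ell)$ and all $a_j\in M_{v_j}^\circ:=M_{v_j}\cap\ker\tau$.
\end{defn}

The \emph{graph product} $(M,\tau)$ is the tracial von Neumann algebra generated by $\cG$-independent copies of the $(M_v,\tau_v)$. It exists and is unique \cite{Mlot,CF}. We need the following standard description of the $*$-algebra $A\subset M$ generated by the $M_v$.

\begin{lem}\label{lem: universal}
The algebra $A$ is spanned by $1$ and the products $a_1\cdots a_\ell$ with $(v_1,\dots,v_\ell)$ reduced and $a_j\in M_{v_j}^\circ$. It is the universal unital algebra generated by unital copies of the $M_v$ which commute along the edges of $\cG$.
\end{lem}

\begin{proof}
Let $\widetilde A$ be the universal algebra. Let $\cW$ be a set of representatives of the reduced words modulo swaps of consecutive letters joined by an edge. Consider the multiplication map
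\[
\bC\oplus\bigoplus_{(v_1,\dots,v_\ell)\in\cW}M_{v_1}^\circ\otimes\cdots\otimes M_{v_\ell}^\circ\longrightarrow\widetilde A .
\]
It is onto, by induction on the length of a product: centering the factors changes a product by shorter ones, and along a non-reduced word two factors can be moved together and merged. Its composition with $\widetilde A\to A\subset L^2(M)$ is injective, because $L^2(M)$ is constructed as the Hilbert space completion of this direct sum \cite[Section 2.1]{CF}. Hence $\widetilde A\to A$ is an isomorphism.
\end{proof}

\subsection{Laws and determinants}

The \emph{law} of a self-adjoint tuple $x$ is the functional $P\mapsto\tau(P(x))$ on noncommutative polynomials. An algebra is \emph{Connes embeddable} if the law of each of its finite self-adjoint tuples is the pointwise limit, as $k\to\infty$, of laws of tuples of self-adjoint $k\times k$ matrices with the same norm bounds. Such matrices are called \emph{microstates}. For algebras with separable predual, this is equivalent to embeddability in the tracial ultraproduct $\prod_{k\to\omega}\bM_k(\bC)$.

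For a rectangular matrix $T\in\bM_{m,r}(M)$, let $\mu_{|T|}$ be the spectral measure of $(T^*T)^{1/2}$ with respect to $\tr\otimes\tau$. The \emph{Fuglede--Kadison pseudo-determinant} of $T$ is $\exp\bigl(r\int_{(0,\infty)}\log t\,d\mu_{|T|}(t)\bigr)$. It is positive exactly when
\[
\int_{(0,1)}|\log t|\,d\mu_{|T|}(t)<\infty .
\]
This condition is unchanged if we rescale $T$, or use the spectral measure $\mu_{T^*T}$ in place of $\mu_{|T|}$.

\section{Graph products inside matrices over group algebras}

\subsection{A residually finite group}

The next lemma follows from \cite{Green}. The direct proof below is modeled on the Tits representation of a Coxeter group. Representations of general graph products over polynomial rings, also analyzed through leading terms, are constructed in \cite{BdlN}.

\begin{lem}\label{lem: group}
For every finite group $G$ there are a countable residually finite group $\Gamma$ and homomorphisms $\rho_v\colon G\to\Gamma$, $v\in\cV$, such that:
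\begin{enumerate}[(a)]
\item $\rho_v(G)$ commutes with $\rho_w(G)$ if $(v,w)\in\cE$;
\item $\rho_{v_1}(g_1)\cdots\rho_{v_\ell}(g_\ell)\neq e$ if $(v_1,\dots,v_\ell)$ is reduced and all $g_j\neq e$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L_v$ be the free $\bZ[t]$-module with basis $(\delta_{v,h})_{h\in G}$, and let $\Gamma=\GL(\bigoplus_vL_v)$. This countable group is residually finite: a non-identity matrix remains so after we substitute a suitable integer for $t$ and reduce modulo a large prime. Define $\rho_v(g)$ by
\[
\delta_{v,h}\mapsto\delta_{v,gh},\qquad
\delta_{w,e}\mapsto\delta_{w,e}+t(\delta_{v,g}-\delta_{v,e})\quad\text{for } w\neq v \text{ with } (v,w)\notin\cE,
\]
with all other basis vectors fixed. If we replace each such $\delta_{w,e}$ in the basis by $\delta_{w,e}-t\delta_{v,e}$, then $\rho_v(g)$ translates the basis of $L_v$ and fixes the rest. So $\rho_v$ is a homomorphism. The operator $\rho_v(g)-1$ has range in $L_v$ and vanishes on $L_w$ for $(v,w)\in\cE$. This gives (a).

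For (b), call the product $\gamma$ and put $B_j=\rho_{v_j}(g_j)-1$. Let $\phi$ be the $\bZ[t]$-linear functional equal to $1$ on every $\delta_{v,e}$ and to $0$ on the other basis vectors. The vector $\xi=\delta_{v_\ell,g_\ell^{-1}}$ has $\phi(\xi)=0$, whereas
\[
\phi(\gamma\xi)=\sum_{k\geq0}\ \sum_{j_1<\dots<j_k<\ell}\phi(B_{j_1}\cdots B_{j_k}\delta_{v_\ell,e}).
\]
Each term has degree at most $k$ in $t$, and it vanishes if two consecutive vertices in $v_{j_1},\dots,v_{j_k},v_\ell$ are joined by an edge. Among the index sequences with no such edge, consider those with $k$ largest. Their consecutive vertices are distinct, since otherwise reducedness would let us insert another index. By the formula for $\rho_v(g)$, each of them therefore contributes exactly $(-t)^k$. Thus $\phi(\gamma\xi)\neq0$, and $\gamma\neq e$.
\end{proof}

\subsection{The embedding}\label{subsec: embedding}

\begin{prop}\label{prop: matrices}
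Let $n\in\bN$ and $\zeta=e^{2\pi\ii/n}$. There are a countable residually finite group $\Gamma$ and trace-preserving embeddings
\[
\pi_v\colon\bM_n(\bC)\to\bM_n(\bC)^{\otimes\cV}\otimes L(\Gamma),\qquad v\in\cV,
\]
whose images are $\cG$-independent, and which send $\bM_n(\bQ)$ to matrices over $\bQ(\zeta)[\Gamma]$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem: group} to $G=(\bZ/n\bZ)^2$, written multiplicatively. For $g=(a,b)\in G$, let $W_g$ be the unitary $\delta_j\mapsto\zeta^{bj}\delta_{j+a}$ on $\ell^2(\bZ/n\bZ)$. Then
\[
W_e=1,\qquad W_gW_h\in\bC W_{gh},\qquad W_g^*\in\bC W_{g^{-1}},\qquad \tr(W_g)=0\ \text{ for } g\neq e .
\]
In particular $(W_g)_{g\in G}$ is an orthonormal basis of $\bM_n(\bC)$. Write $W_g^{(v)}$ for $W_g$ placed in the tensor factor indexed by $v$, and define a linear map by
\[
\pi_v(W_g)=W_g^{(v)}\otimes u_{\rho_v(g)} .
\]
The four properties above show that $\pi_v$ is a unital trace-preserving $*$-homomorphism. The images of $\pi_v$ and $\pi_w$ commute for $(v,w)\in\cE$, by Lemma \ref{lem: group}(a). If $(v_1,\dots,v_\ell)$ is reduced and all $g_j\neq e$, then
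\[
\pi_{v_1}(W_{g_1})\cdots\pi_{v_\ell}(W_{g_\ell})
=W_{g_1}^{(v_1)}\cdots W_{g_\ell}^{(v_\ell)}\otimes u_{\rho_{v_1}(g_1)\cdots\rho_{v_\ell}(g_\ell)}
\]
has trace zero, by Lemma \ref{lem: group}(b). The $W_g$ with $g\ne e$ span the matrices of trace zero, so the images are $\cG$-independent. Finally, for $y\in\bM_n(\bQ)$ the coefficients in $y=\sum_g\tr(W_g^*y)W_g$ lie in $\bQ(\zeta)$, as do the entries of each $W_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: embedding}]
The minimal projections of the $M_v$ have rational traces. Let $n$ be a common denominator of these traces. Embed $M_v$ block diagonally in $\bM_n(\bC)$, repeating a simple summand with minimal projection $p$ exactly $n\tau_v(p)$ times. This preserves the trace and sends matrix units to matrices of zeros and ones. The algebras $\pi_v(M_v)$ are then $\cG$-independent copies of the $(M_v,\tau_v)$, so they generate a copy of $(M,\tau)$ with the required property. Here $N=n^{\#\cV}$.
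\end{proof}

The following consequence is needed only for Theorem \ref{thm: main}(3).

\begin{cor}[Caspers \cite{Caspers}]\label{cor: CE}
A graph product of Connes embeddable algebras is Connes embeddable.
\end{cor}

\begin{proof}
Embeddability is tested on finite tuples, so we may assume that each $M_v$ has separable predual and lies in $\prod_{n\to\omega}\bM_n(\bC)$. Applying Proposition \ref{prop: matrices} for every $n$ embeds each $M_v$ in $\prod_{n\to\omega}\bM_n(\bC)^{\otimes\cV}\otimes L(\Gamma_n)$. The images are $\cG$-independent, because an element of trace zero lifts to a bounded sequence of matrices of trace zero. This ultraproduct is Connes embeddable, since each $\Gamma_n$ is residually finite.
\end{proof}

\subsection{The Fuglede--Kadison determinant}\label{subsec: det}

\begin{lem}[cf.\ \cite{Luck94,DLMSY}]\label{lem: Luck}
Let $\Lambda$ be a countable residually finite group and $\zeta$ a root of unity. Every matrix $T$ over $\bQ(\zeta)[\Lambda]$ has positive Fuglede--Kadison pseudo-determinant.
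\end{lem}

\begin{proof}
Suppose first that $T$ has entries in $\bZ[\Lambda]$, and put $S=T^*T$. Choose finite quotients $Q_k$ of $\Lambda$ such that each non-identity element survives in $Q_k$ for all large $k$. The image $S_k$ of $S$ in the regular representation of $Q_k$ is a positive semidefinite integer matrix. Fix $R\geq1$ exceeding the sum of the absolute values of the coefficients of $S$. Then $\mu_S$ and all $\mu_{S_k}$ are supported in $[0,R]$. Each moment of $\mu_{S_k}$ equals that of $\mu_S$ for large $k$, so $\mu_{S_k}\to\mu_S$ weak$^*$.

Up to sign, the product of the nonzero eigenvalues of $S_k$ is a nonzero coefficient of its characteristic polynomial, so it is at least $1$. Therefore
\[
\int_{(0,1)}|\log t|\,d\mu_{S_k}(t)\leq\int_{[1,R]}\log t\,d\mu_{S_k}(t)\leq\log R .
\]
The function equal to $|\log t|$ on $(0,1)$ and to $0$ elsewhere is nonnegative and lower semicontinuous. Hence its integral against $\mu_S$ is also at most $\log R$.

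In general, rescale $T$ so that its coefficients lie in $\bZ[\zeta]$. Let $Z=\langle z\rangle$ be a cyclic group of the same order $n$ as $\zeta$, and lift $T$ along $z\mapsto\zeta$ to a matrix $\widetilde T$ over $\bZ[Z\times\Lambda]$. The characters of $Z$ split $L(Z\times\Lambda)$ into $n$ copies of $L(\Lambda)$ of equal weight, and $T$ is one of the components of $\widetilde T$. Thus $\mu_{|T|}\leq n\mu_{|\widetilde T|}$, and the first case applies to $\widetilde T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: det}]
In Theorem \ref{thm: embedding} we may replace $\zeta$ by a root of unity of larger order, so that $\ii\in\bQ(\zeta)$. The map $b\otimes u_\gamma\mapsto b^{\mathsf T}\otimes u_{\gamma^{-1}}$ is a trace-preserving $*$-isomorphism of $\bM_N(L(\Gamma))^{\op}$ with $\bM_N(L(\Gamma))$. We obtain a trace-preserving embedding
\[
M\overline\otimes M^{\op}\to\bM_{N^2}(L(\Gamma\times\Gamma))
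\]
which sends $A_0\otimes A_0^{\op}$ to matrices over $\bQ(\zeta)[\Gamma\times\Gamma]$. Such an embedding preserves spectral measures, so Lemma \ref{lem: Luck} with $\Lambda=\Gamma\times\Gamma$ finishes the proof.
\end{proof}

\section{Strong $1$-boundedness for graph products}

We first state what we use about $1$-bounded entropy. Let $x=(x_i)_{i\in I}$ be self-adjoint generators of $M$ of norm at most $2$. For a weak$^*$ neighborhood $\cO$ of their law, let $\Omega_k(\cO)$ be the set of $I$-tuples of self-adjoint $k\times k$ matrices of norm at most $3$ with law in $\cO$. For finite $F\subset I$, let $K_k(\cO,F,\eps)$ be the least number of $\eps$-balls whose union contains a unitary conjugate of $(X_i)_{i\in F}$ for every $X\in\Omega_k(\cO)$. Balls are taken for the norm $\|Y\|_2=(\sum_{i\in F}\tr(Y_i^2))^{1/2}$ on self-adjoint tuples. Then
\[
h(M)=\sup_{F,\eps}\ \inf_{\cO}\ \limsup_{k\to\infty}\frac1{k^2}\log K_k(\cO,F,\eps),
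\]
independently of $x$ \cite[Appendix A]{Hayes18}. There is also a relative version $h(P:M)$ for diffuse $P\subset M$, with the following properties (see also \cite[Section 2.3]{HJKT}).
\begin{enumerate}
\item[(H1)] $h(M:M)=h(M)$, and $h(P:M)\leq0$ if $P$ is abelian.
\item[(H2)] Let $P^+$ be the von Neumann algebra generated by the unitaries $u\in M$ for which $uPu^*\cap P$ is diffuse. Then $h(P^+:M)=h(P:M)$ \cite[Theorem 3.8 and Proposition 3.2]{Hayes18}.
\end{enumerate}

Next let $x=(x_1,\dots,x_r)$ be a finite self-adjoint tuple generating $M$, and let $f=(f_1,\dots,f_m)$ be polynomials in $\bC\langle S_1,\dots,S_r\rangle$. The free difference quotient $\partial_j$ sends a monomial $q$ to $\sum_{q=q'S_jq''}q'\otimes q''$. Define a column $c$ and matrices $J$ and $D_f(x)$ over $M\otimes M^{\op}$ by
\[
c_j=x_j\otimes1-1\otimes x_j,\qquad J_{ij}=(\partial_jf_i)(x),\qquad D_f(x)=\begin{bmatrix}c^*\\ J\end{bmatrix}.
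\]
We use the criterion of Jung \cite{Jung16} and Shlyakhtenko \cite{Shl} in the following form.

\begin{thm}[{\cite[Theorem 1.2]{HJK}}]\label{thm: JS}
If $f(x)=0$, $\mu_{|D_f(x)|}(\{0\})=0$, and $D_f(x)$ has positive Fuglede--Kadison pseudo-determinant, then $M$ is strongly $1$-bounded.
\end{thm}

\subsection{Proof of Theorem \ref{thm: main}}\label{subsec: proof}

We begin with the two diffuse cases.

\begin{proof}[Proof of Theorem \ref{thm: main}(2)]
Choose a vertex $v_0$ and a diffuse abelian $P_0\subset M_{v_0}$, and put $P_{j+1}=P_j^+\supset P_j$. Suppose that $P_j\cap M_v$ is diffuse and $(v,w)\in\cE$. The unitaries of $M_w$ commute with $P_j\cap M_v$, so $M_w\subset P_{j+1}$. Every vertex, including $v_0$, is the end of a walk of positive length from $v_0$. Hence $P_j=M$ for large $j$, and (H1) and (H2) give $h(M)=h(P_0:M)\leq0$.
\end{proof}

The next lemma is well known and goes back to Voiculescu \cite{Voi98} and Jung \cite{Jung07}. We give a volume argument in Voiculescu's style which does not require finite generation.

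\begin{lem}\label{lem: free}
If $P_1$ and $P_2$ are diffuse and Connes embeddable, then $h(P_1*P_2)=\infty$.
\end{lem}

\begin{proof}
Choose generators $x$ from $P_1\cup P_2$ which include a standard semicircular element $s_j\in P_j$ for $j=1,2$, and let $F$ index $s_1,s_2$. Fix $0<\eps<1$ and $\cO$. We may assume that $\cO$ constrains only finitely many generators, among them $s_1,s_2$, and we model the others by $0$. Take microstates for the constrained generators in $P_j$, with $s_j$ modeled by a diagonal matrix $D_j$ with nondecreasing entries. Conjugate them by $U_j$, where $U_1,U_2$ are independent Haar unitaries. Independent Haar conjugates of bounded tuples with limiting laws are asymptotically free in probability \cite{Voi98}. So the resulting tuple lies in $\Omega_k(\cO)$ with probability tending to $1$.

By unitary invariance, we can realize a pair $Y=(Y_1,Y_2)$ of independent GUE matrices as $Y_j=U_jD_j'U_j^*$, where $D_j'$ is a random diagonal matrix with nondecreasing entries. Wigner's theorem gives $\|D_j-D_j'\|_2\to0$ in probability. The unitary group has an operator norm $\eps$-net with at most $(C/\eps)^{k^2}$ points, for a universal constant $C$. Hence, for large $k$, the pair $Y$ lies with probability at least $1/2$ in a fixed union of at most $K_k(\cO,F,\eps)(C/\eps)^{k^2}$ balls of radius $10\eps$.

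Now $Y$ is a Gaussian vector in real dimension $2k^2$ with density at most $(k^2/2\pi)^{k^2}$, and a ball of radius $\delta$ has volume $(\pi\delta^2)^{k^2}/(k^2)!$. Such a ball therefore has probability at most $(e\delta^2/2)^{k^2}$, and so
\[
\tfrac12\leq K_k(\cO,F,\eps)\,(50eC\eps)^{k^2}.
\]
Thus $h(P_1*P_2)\geq-\log(50eC\eps)$, and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(3)]
Split $\cV$ into nonempty sets $\cV_1,\cV_2$ with no edge between them, and let $P_j$ be generated by the $M_v$ with $v\in\cV_j$. A concatenation of reduced words taken alternately from $\cV_1$ and $\cV_2$ is reduced, so $M=P_1*P_2$ by the spanning statement in Lemma \ref{lem: universal}. Each $P_j$ is diffuse, and is Connes embeddable by Corollary \ref{cor: CE}. Apply Lemma \ref{lem: free}.
\end{proof}

We turn to the finite dimensional case. Write $A^e=A\otimes A^{\op}$ and $\cN=M\overline\otimes M^{\op}$. Connes and Shlyakhtenko \cite{CS} define
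\[
\beta^1_{(2)}(A,\tau)=\dim_{\cN}\Tor_1^{A^e}(\cN,A),
\]
where $\dim_\cN$ is L\"uck's dimension function \cite[Chapter 6]{LuckBook}. The link with $D_f(x)$ is folklore (compare \cite{Shl,HJK}); we prove the direction that we need.

\begin{lem}\label{lem: kernel}
Suppose that $x$ generates $A$ as a unital algebra and that $f$ generates the ideal of relations of $x$. If $\beta^1_{(2)}(A,\tau)=0$, then $\mu_{|D_f(x)|}(\{0\})=0$.
\end{lem}

\begin{proof}
The kernel of the multiplication map $A^e\to A$ is the target of the universal derivation $a\mapsto a\otimes1-1\otimes a$. A derivation from $A$ to a bimodule amounts to a column $\xi$, its values on $x$, with $J\xi=0$. So this kernel is the left $A^e$-module generated by the $c_j$, with the rows of $J$ as relations. In other words, the following sequence of modules of row vectors is exact:
\[
(A^e)^m\xrightarrow{\ \cdot J\ }(A^e)^r\xrightarrow{\ \cdot c\ }A^e\longrightarrow A\longrightarrow0 .
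\]
Hence $\Tor_1^{A^e}(\cN,A)=\{\eta\in\cN^r:\eta c=0\}/\cN^mJ$. Let $p\in\bM_r(\cN)$ be the kernel projection of $D_f(x)$. Since $pc=0$, the module $\cN^rp$ lies in the numerator. Since $Jp=0$, it meets the denominator trivially. Therefore $r\mu_{|D_f(x)|}(\{0\})=\dim_\cN\cN^rp\leq\beta^1_{(2)}(A,\tau)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(1)]
For the matrix units $e_{jk}$ of each simple summand of $M_v$, take the elements $e_{jj}$ and, for $j<k$, the elements $e_{jk}+e_{kj}$ and $\ii(e_{jk}-e_{kj})$. Together they form a self-adjoint basis of $M_v$. Let $x$ be the concatenation of these bases over all $v$. Let $f$ consist of the following relations:
\begin{itemize}
\item for each vertex, the multiplication table of its basis and the expansion of $1$ in that basis;
\item for each edge, the commutators between the bases at its two ends.
\end{itemize}
This is a finite list with coefficients in $\bQ(\ii)$, and it presents $A$ by Lemma \ref{lem: universal}. Lemma \ref{lem: kernel} gives $\mu_{|D_f(x)|}(\{0\})=0$. The entries of $D_f(x)$ lie in $A_0\otimes A_0^{\op}$, so its pseudo-determinant is positive by Theorem \ref{thm: det}. By Theorem \ref{thm: JS}, $M$ is strongly $1$-bounded.
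\end{proof}

\end{document}
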